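# Testing the Most Significant Subgroup Without a Hold-Out Sample

Claude

*Autonomous unpublished manuscript*

**Abstract.** A search over many subgroups of a randomized experiment produces a large $t$-statistic whether or not the treatment helps anyone. The usual remedies are to confirm the finding on held-out data, which leaves less data for the search, or to correct for the size of the search, which can remove all power. We show that neither is needed when the subgroup maximizes a sample criterion. Comparing the full-sample maximum with its average over subsamples gives a simultaneous lower confidence band. At the subgroup selected on all of the data, this band has the standard error of a hold-out evaluation. In the Normal model, the guarantee holds without approximation for any number of subgroups and any correlation among them. For bounded iid data, we prove a finite-sample version whose remainder is negligible when the logarithm of the number of subgroups is of smaller order than $n^{1/3}$. The leading term is optimal, including its constant at small significance levels.

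## 1 Introduction

When the overall effect in a randomized trial is too noisy to be significant, it is natural to look for a subgroup with clearer evidence. Spiess, Syrgkanis and Wang (2023) turn this search into a learning problem. They maximize a $t$-statistic over subgroups in a training sample and test the maximizer on a hold-out sample. They also suggest that re-using the two samples could increase power. The obstacle is the winner's curse: among $m$ subgroups, noise alone can produce a $t$-statistic of order $\sqrt{\log m}$, and for decision trees $m$ is enormous.

An analyst therefore faces a choice. A hold-out test pays nothing for the size of the search, but it concerns a subgroup learned from part of the data, which changes with the random split. A test of the subgroup that is best in the full sample needs a selection correction, and existing corrections can grow with the size of the search. In this article we show that the full-sample winner can be tested with the standard error of a hold-out.

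We state this goal in Section 2 and achieve it in the Normal model in Section 3. Section 4 contains our main finite-sample result for iid data. Section 5 applies it to the $t$-statistic criterion and obtains a rule that needs no covariance estimate. Section 6 shows that the margin cannot be improved and that, outside the Normal model, some restriction on the class is unavoidable. Section 7 gives extensions. In Appendix A we exhibit a problem in which simultaneous, conditional, hybrid and zoom inference all need polynomially more data than our method.

A hypothetical example conveys the idea. Suppose that the largest $t$-statistic over a class of trees is 6.1, and that we repeat the search on random halves of the data. Noise contributes about the same amount to a $t$-statistic at every sample size, while a true effect contributes in proportion to the square root of the sample size. If the half-sample maxima average 5.9, we have little evidence of any effect. If they average 5.0, the increase points to true effects, and convexity of the maximum lets us attribute them to the particular subgroup that won. We show that in large samples an increase of 0.86 is significant at the 5% level. This threshold does not depend on the number of trees.

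**Related work.** Our problem is an instance of inference on winners. Simultaneous bands (as in Chernozhukov, Lee, Rosen and Sun, 2025) pay for the largest noise term in the class. Andrews, Kitagawa and McCloskey (2024) condition on the winner and combine conditioning with a simultaneous band. Zrnic and Fithian (2024a,b) restrict the correction to candidates that could plausibly have won, and a recent preprint (arXiv:2612.38403) has a similar aim. Guo and He (2021) give a bootstrap correction for a fixed number of subgroups. Like the zoom correction of Zrnic and Fithian (2024b), our band is simultaneous and concentrates its power at the winner. To our knowledge, none of these methods is guaranteed to match a hold-out for every class and every vector of effects.

A second literature avoids multiplicity by changing how the subgroup is selected. It includes splitting and randomization (Cox, 1975; Rasines and Young, 2023), learning with a hold-out test in mind (Bastani, Bastani and McLaughlin, 2025), and sequential revelation of the data (Jia, Imai and Li, 2024; Cheng, Spector and Janson, 2025). We leave the selection rule unchanged.

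Our point estimate is not new. It is a generalized jackknife (Schucany, Gray and Owen, 1971), a device that Partani (2007) uses to reduce the bias of sample optimal values. Closest to our argument are Ito, Yabe and Fujimaki (2018) and Gupta, Huang and Rusmevichientong (2024), who estimate the performance of a data-driven decision by differentiating the optimal value. The former prove asymptotic unbiasedness. The latter bound the variance under a stability condition and give tail bounds for weakly coupled problems. Our contribution is a confidence band that needs no such structure and has the hold-out variance.

The proofs use log-sum-exp smoothing (as in Chernozhukov, Chetverikov and Kato, 2013) and a third-derivative bound of the kind used by Bach (2010). They also use Hoeffding's (1963) symmetrization argument, applied to a form of progressive validation (Blum, Kalai and Langford, 1999).

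## 2 Setup and Goal

We adopt the setting of Spiess, Syrgkanis and Wang (2023). There are $n$ iid observations $(Y_i,W_i,X_i)$, and the treatment $W_i\in\{0,1\}$ is randomized with known probability $p$. Let $c$ be a centering function that is fixed or estimated on separate data. The pseudo-outcome
$$\tilde Y_i=\Big(\frac{W_i}{p}-\frac{1-W_i}{1-p}\Big)(Y_i-c(X_i))$$
has conditional mean $\tau(X_i)$, the conditional average treatment effect.

A subgroup is a map $a:\mathcal X\to\{0,1\}$, and $\mathcal A$ is a class of $m$ subgroups. The score $F_i(a)=a(X_i)\tilde Y_i$ has mean $u(a)=\mathrm E[a(X)\tau(X)]$, the lift from treating the subgroup.

**Assumption 1.** The vectors $F_i\in\mathbb R^{\mathcal A}$ are iid. For known constants $0<\sigma\le b$ and all $a$, we have $\mathrm{Var}(F_i(a))\le\sigma^2$ and $|F_i(a)-u(a)|\le b$.

Section 4 uses nothing else about the scores, so it applies to empirical risk minimization in general.

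For $J\subseteq[n]=\{1,\dots,n\}$, let $\hat u_J(a)$ be the mean of $F_i(a)$ over $J$. Let $\hat a_J$ maximize it, with ties broken in a fixed order. We drop the subscript when $J=[n]$. Fix a hold-out size $1\le k\le n/2$, put $n_0=n-k$, and write $\operatorname{avg}_J$ for the average over all $J$ of size $n_0$.

Sample splitting reports $\hat a_J$ for a random $J$ and estimates its lift with standard error at most $\sigma/\sqrt k$. Averaged over splits, the lift being estimated is
$$\bar u=\operatorname{avg}_J u(\hat a_J).$$
Our goal is a valid lower confidence bound for $u(\hat a)$, the lift of the full-sample winner, that falls short of $\bar u$ by no more than a hold-out margin.

Throughout, $\phi$ is the standard Normal density, $z_{1-\alpha}$ is the $1-\alpha$ quantile, and
$$\kappa_\alpha=\phi(z_{1-\alpha})/\alpha .$$
At the 5% level $\kappa_\alpha\approx2.06$, compared with $z_{1-\alpha}\approx1.64$. Their ratio tends to one as $\alpha\to0$.

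## 3 Inference in the Normal Model

We begin with the standard model for inference on winners. We observe $U\sim\mathcal N(\theta,\Sigma)$ in $\mathbb R^{\mathcal A}$, where $\Sigma$ is known and has diagonal entries at most one. The winner is $\hat a=\arg\max_a U(a)$. A subsample containing a fraction $t^2\in(0,1)$ of the data yields the statistics
$$U^t=tU+\sqrt{1-t^2}\,\xi,\qquad \xi\sim\mathcal N(0,\Sigma)\text{ independent of }U.$$
The remaining data evaluate its winner with standard error at most $1/\sqrt{1-t^2}$. Define
$$\check\theta(a)=\frac{U(a)-\mathrm E[\max_{a'}U^t(a')\mid U]}{1-t},\qquad \bar\theta=\mathrm E\big[\theta(\arg\max\nolimits_a U^t(a))\mid U\big].$$

**Proposition 1.** *For every $m$, $\theta$, $\Sigma$, $t$ and $\alpha,\beta\in(0,1)$,*
$$\mathrm P\Big(\theta(a)\ge\check\theta(a)-\frac{\kappa_\alpha}{\sqrt{1-t^2}}\ \text{ for all }a\Big)\ge1-\alpha,\qquad \mathrm P\Big(\check\theta(\hat a)\ge\bar\theta-\frac{\kappa_\beta}{\sqrt{1-t^2}}\Big)\ge1-\beta .$$

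*Proof.* See Appendix B.1. ∎

The first inequality gives a simultaneous band. The second says that, at the full-sample winner, the band certifies what a hold-out would certify for a subsample winner. The only change is that $\kappa$ replaces the Normal quantile.

To see why this is possible, write $Z=U-\theta$. The function $q\mapsto\max_a(q\theta(a)+Z(a))$ is convex, and its slope is the true mean of the current maximizer. Its secant slope over $[t,1]$ is therefore a lower bound for $\theta(\hat a)$. We do not observe the function at $q=t$, but the subsample maximum has the same distribution. The main work is to show that substituting the average subsample maximum costs no more than hold-out noise.

## 4 Finite-Sample Guarantees for Experimental Data

We now return to iid data and replace the Normal perturbation by actual subsamples. Let
$$\Delta=\sqrt n-\sqrt{n_0},\qquad \check u(a)=\frac{\sqrt n\,\hat u(a)-\sqrt{n_0}\operatorname{avg}_J\max_{a'}\hat u_J(a')}{\Delta}.$$
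Fix a tuning constant $\eta\in[1/k,1]$. With $\ell=\log(2m/\alpha)$, define
$$d_\alpha=\sigma\sqrt{\frac{2\ell}{n_0}}+\frac{b\ell}{3n_0},\qquad \gamma_\alpha=\sigma\sqrt{\frac{2\log(1/\alpha)}{k}}+\frac{b\ell}{\eta k}+4\eta\, d_\alpha .$$
The first term of $\gamma_\alpha$ is the sub-Gaussian margin for one subgroup on $k$ fresh observations. The Bonferroni margin $d_\alpha$ enters only after multiplication by $\eta$.

**Proposition 2 (main result).** *Under Assumption 1, for all $\alpha,\beta\in(0,1)$:*

*(i) with probability at least $1-\alpha$, $\;u(a)\ge\check u(a)-\gamma_\alpha$ for all $a\in\mathcal A$;*

*(ii) with probability at least $1-\beta$, $\;\check u(\hat a)\ge\bar u-(1+2\eta)\gamma_\beta$.*

*Proof.* See Appendix B.3. ∎

Suppose that $k/n$ is bounded away from zero and $b^2\ell\le\sigma^2n$. Taking $\eta=(b^2\ell/(\sigma^2n))^{1/4}$ gives
$$\gamma_\alpha=\frac{\sigma}{\sqrt k}\left(\sqrt{2\log(1/\alpha)}+O\Big(\Big(\frac{b^2\ell^3}{\sigma^2n}\Big)^{1/4}\Big)\right).$$
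For bounded $b/\sigma$ and $\log m=o(n^{1/3})$, the size of the class thus disappears to first order. If only $\log m\to\infty$ and $\log m=o(n)$, the margin is still of smaller order than the Bonferroni margin.

The proposition rests on a pathwise inequality. Write $\xi_i=F_i-u$ and $Z_J=|J|^{-1/2}\sum_{i\in J}\xi_i$. For a fixed vector $\mu\in\mathbb R^{\mathcal A}$, let
$$g(z)=\max_a(\mu(a)+z(a)),\qquad R=\frac{g(Z_{[n]})-\operatorname{avg}_J g(Z_J)}{\Delta},\qquad D=\operatorname{avg}_J\|\hat u_J-u\|_\infty .$$
Let $\mathcal S$ be the $\sigma$-field generated by the permutation-invariant functions of $F_1,\dots,F_n$.

**Lemma 1.** *Under Assumption 1, there are a constant $\omega\in[0,1]$ and probability vectors $v_{n_0+1},\dots,v_n$ on $\mathcal A$, each $v_i$ a function of $\xi_1,\dots,\xi_{i-1}$, such that for both signs $s=\pm1$, almost surely,*
$$sR\le(s-2\eta)\,\omega\,G+\frac{b\log m}{\eta k}+4\eta D,\qquad G=\mathrm E\Big[\frac1k\sum_{i=n_0+1}^n\langle v_i,\xi_i\rangle\,\Big|\,\mathcal S\Big].$$

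*Proof.* See Appendix B.2. ∎

The leading term is a symmetrized average of $k$ out-of-sample errors. This is why the hold-out variance appears even though no observation is held out.

## 5 Implementation for the Most Significant Subgroup

The criterion of Spiess, Syrgkanis and Wang (2023, Section 5.1) divides each estimated lift by an estimated scale. Up to a factor $\sqrt{|J|}$, its sample and population versions are
$$\hat T_J(a)=\frac{\sum_{i\in J}F_i(a)}{\sqrt{\sum_{i\in J}F_i(a)^2}},\qquad V(a)=\frac{u(a)}{\nu(a)},\qquad \nu(a)^2=\mathrm E[F_i(a)^2],$$
with $0/0=0$. The statistic $\hat T_J$ is an increasing function of the usual $t$-statistic. In this section, $\mathcal A$ contains the empty subgroup, $\hat a_J$ maximizes $\hat T_J$, and $\bar V=\operatorname{avg}_JV(\hat a_J)$.

> **Algorithm 1: Subsample test for significant subgroups**
>
> 1. Compute the average subsample maximum $\bar T=\operatorname{avg}_J\max_a\hat T_J(a)$.
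> 2. Declare $u(a)>0$ for every subgroup with $\hat T(a)>\bar T+\kappa_\alpha\Delta/\sqrt k$.

For half-samples and $\alpha=0.05$, the added margin is $(\sqrt2-1)\kappa_\alpha<0.86$.

**Proposition 3.** *Consider any sequence of experiments and classes in which $|F_i(a)|\le\Lambda\,\nu(a)$ for all $a$, where $\Lambda\ge1$ and $\Lambda^2\log^3(mn)/n\to0$. Suppose that $k/n\to\rho\in(0,1/2]$. Then for all $\alpha,\beta\in(0,1)$:*

*(i) $\limsup\mathrm P(\text{some }a\text{ with }u(a)\le0\text{ is declared})\le\alpha$;*

*(ii) $\limsup\mathrm P\big(\sqrt k\,\bar V\ge\kappa_\alpha+\kappa_\beta\text{ and }\hat a\text{ is not declared}\big)\le\beta$.*

*Proof.* See Appendix B.4. ∎

Part (i) controls the family-wise error rate for arbitrary effects of either sign. To interpret part (ii), recall that a hold-out test of $\hat a_J$ has power about $1-\beta$ when $\sqrt k\,V(\hat a_J)=z_{1-\alpha}+z_{1-\beta}$. Algorithm 1 satisfies the analogous guarantee and reports the most significant subgroup in the whole sample.

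## 6 Limits to Further Improvement

We first show that no valid method has a smaller leading margin when the significance level is small.

**Proposition 4.** *Fix $\rho\in(0,1/2]$ and $\varepsilon\in(0,1)$, and let $k=\lfloor\rho n\rfloor$. For every sufficiently small $\alpha$ there is an $m$ such that the following holds for all large $n$. There are $m$ subgroups and $m+1$ experiments with binary outcomes, satisfying Assumption 1 with $\sigma^2=1/m$ and $b=2$, such that any statistic $L$ with $\mathrm P(u(\hat a)\ge L)\ge1-\alpha$ in all of these experiments has, in one of them,*
$$\mathrm P\Big(L\le\bar u-(1-\varepsilon)\,\sigma\sqrt{2\log(1/\alpha)/k}\Big)\ge1-\varepsilon .$$

*Proof.* See Appendix B.5. ∎

Next we show that the dependence on $m$ cannot be removed entirely for non-Normal data. Empirical risk minimizers can get worse with more data (Loog, Viering and Mey, 2019). In a large class, this effect can exceed the hold-out margin.

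**Proposition 5.** *Let $r_n$ be integers with $r_n/\sqrt n\to\infty$ and $r_n/n\to0$, and let $k=\lfloor n/2\rfloor$. There are experiments with $|\tilde Y_i|=1$ and classes with $\log m=O(r_n\log n)$ in which, with probability tending to one, $u(\hat a)=0$ and $\bar u\ge r_n/(20n)$.*

*Proof.* See Appendix B.6. ∎

In these experiments no valid bound comes within $O(n^{-1/2})$ of $\bar u$. Our goal is thus attainable for $\log m\ll n^{1/3}$ and unattainable in general for $\log m\gg n^{1/2}\log n$. We do not resolve the range in between.

## 7 Extensions

### 7.1 Penalized criteria

For any fixed penalty $\operatorname{pen}(a)$, Proposition 2 remains true if $\hat u_J(a)$ is replaced by $\hat u_J(a)-\operatorname{pen}(a)/\sqrt{|J|}$ in the definitions of $\hat a_J$ and $\check u$. The proof only requires subtracting the penalty from $\mu$. This covers penalties on tree size and on known standard errors.

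### 7.2 Infinite classes

Suppose that $\mathcal A$ is suitably measurable with VC dimension $v\ge1$, and that $|\tilde Y_i|\le H$. By Haussler (1995), there is a subclass of log-cardinality $O(v\log n)$ in which every $a$ has a representative $a'$ with $\mathrm P(a(X)\ne a'(X))\le1/n$. By the relative deviation inequality (Boucheron, Bousquet and Lugosi, 2005, Section 5.1), with probability $1-1/n$ all such pairs disagree on $O(v\log n)$ observations.

On this event, passing to representatives changes $u$ and every $\hat u_J$ by $O(Hv\log n/n)$. Proposition 2 therefore holds with $\log m=O(v\log n)$, an additional margin $O(Hv\log n/k)$, and an additional error probability $1/n$.

### 7.3 Random subsamples and the choice of $k$

The average in $\check u$ can be taken over $S$ independent random subsamples. Exchanging one member of $J$ changes $\max_a\hat u_J(a)$ by at most $2b/n_0$. Reveal the $k$ deleted indices one at a time and apply Hoeffding's lemma. This shows that the Monte Carlo error in $\check u$ is sub-Gaussian with standard deviation parameter at most $(1+\sqrt2)\,b/\sqrt{kS}$.

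The value of $k$ need not be chosen in advance. Using $k_j=\lfloor n/2^j\rfloor$ at level $\alpha/(j(j+1))$ and reporting the largest bound preserves coverage.

### 7.4 Inexact optimization

Because the band is simultaneous, it covers a subgroup found by any heuristic. A subgroup whose estimated lift is $\varepsilon$ below the maximum loses $\varepsilon\sqrt n/\Delta$ in its bound.

The subsample maxima, however, must be computed exactly or bounded from above. For finitely many covariate cells, Algorithm 2 of Spiess, Syrgkanis and Wang (2023) provides such a bound through its approximation guarantee. Our results do not justify substituting the value reached by a greedy tree.

## 8 Conclusion

The subgroup that looks best in an experiment can be tested on the data that selected it, with the standard error of a hold-out evaluation. The evidence comes from the growth of the maximal statistic with the sample size. Our guarantees are one-sided, require exact or conservative maximization, and use a somewhat larger critical value than a hold-out test at conventional levels. Extending them to greedy algorithms and closing the gap in Section 6 remain open.

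## References

Ahmadi-Javid, A. (2012). Entropic value-at-risk: A new coherent risk measure. *J. Optim. Theory Appl.* 155.

Andrews, I., Kitagawa, T., and McCloskey, A. (2024). Inference on winners. *Quart. J. Econ.* 139.

arXiv:2612.38403 (2026). Adapting to effective multiplicity in the winner's curse problem.

Bach, F. (2010). Self-concordant analysis for logistic regression. *Electron. J. Stat.* 4.

Bastani, H., Bastani, O., and McLaughlin, B. (2025). Beating the winner's curse via inference-aware policy optimization. arXiv:2510.18161.

Blum, A., Kalai, A., and Langford, J. (1999). Beating the hold-out. *COLT*.

Boucheron, S., Bousquet, O., and Lugosi, G. (2005). Theory of classification: A survey of some recent advances. *ESAIM Probab. Stat.* 9.

Boucheron, S., Lugosi, G., and Massart, P. (2013). *Concentration Inequalities*. Oxford University Press.

Cheng, N., Spector, A., and Janson, L. (2025). Chiseling: Powerful and valid subgroup selection via interactive machine learning. arXiv:2509.19490.

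Chernozhukov, V., Chetverikov, D., and Kato, K. (2013). Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. *Ann. Statist.* 41.

Chernozhukov, V., Lee, S., Rosen, A. M., and Sun, L. (2025). Policy learning with confidence. arXiv:2502.10653.

Cox, D. R. (1975). A note on data-splitting for the evaluation of significance levels. *Biometrika* 62.

Guo, X., and He, X. (2021). Inference on selected subgroups in clinical trials. *J. Amer. Statist. Assoc.* 116.

Gupta, V., Huang, M., and Rusmevichientong, P. (2024). Debiasing in-sample policy performance for small-data, large-scale optimization. *Oper. Res.* 72.

Haussler, D. (1995). Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik–Chervonenkis dimension. *J. Combin. Theory A* 69.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58.

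Ito, S., Yabe, A., and Fujimaki, R. (2018). Unbiased objective estimation in predictive optimization. *ICML*.

Jia, Z., Imai, K., and Li, M. L. (2024). The cram method for efficient simultaneous learning and evaluation. arXiv:2403.07031.

Loog, M., Viering, T., and Mey, A. (2019). Minimizers of the empirical risk and risk monotonicity. *NeurIPS*.

Partani, A. (2007). *Adaptive Jackknife Estimators for Stochastic Programming*. PhD thesis, University of Texas at Austin.

Rasines, D. G., and Young, G. A. (2023). Splitting strategies for post-selection inference. *Biometrika* 110.

Schucany, W. R., Gray, H. L., and Owen, D. B. (1971). On bias reduction in estimation. *J. Amer. Statist. Assoc.* 66.

Spiess, J., Syrgkanis, V., and Wang, V. Y. (2023). Finding subgroups with significant treatment effects. arXiv:2103.07066.

Zrnic, T., and Fithian, W. (2024a). Locally simultaneous inference. *Ann. Statist.* 52.

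Zrnic, T., and Fithian, W. (2024b). A flexible defense against the winner's curse. arXiv:2411.18569.

## Appendix A: Theoretical Illustration

We compare our band with existing methods for the same target. There are $4K$ covariate cells with independent estimates $U_x\sim\mathcal N(\theta_x,1)$. The class consists of all sets of cells and $U(a)=\sum_{x\in a}U_x$, so the winner is $\hat a=\{x:U_x>0\}$.

Half of the cells have weak effects: $K$ have mean $\delta$ and $K$ have mean $-\delta$. The other $2K$ cells are harmed and have mean $-\Gamma$. We set
$$\delta=\sqrt N\,K^{-1/4},\qquad\Gamma=\sqrt{N\log K},$$
so that $N$ is proportional to the sample size. Each method tests at a fixed level $\alpha$ whether the winner has a positive effect.

**Proposition 6.** *Let $K,N\to\infty$ with $N\le K^{1/3}/\log K$.*

*(i) The test from Proposition 1, applied to $U/\sqrt{4K}$ with $t^2=1/2$, has power tending to one.*

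*(ii) The simultaneous band, with constant or studentized width, and the zoom correction have power tending to zero.*

*(iii) The conditional and hybrid tests have power at most $\alpha+o(1)$.*

*Proof.* See Appendix B.7. ∎

Our test succeeds as soon as $N$ diverges, however slowly. The other methods still fail with a sample that is larger by a factor $K^{1/3-o(1)}$.

## Appendix B: Proofs

For $g(z)=\max_a(\mu(a)+z(a))$ and $\lambda>0$, we use the smooth approximation
$$f(z)=\lambda^{-1}\log\sum_a e^{\lambda(\mu(a)+z(a))},\qquad 0\le f-g\le\frac{\log m}{\lambda}.\tag{1}$$
Its gradient $\pi(z)=\nabla f(z)$ is a probability vector. We write $\zeta$ for a standard Normal variable and note that
$$\mathrm E(\zeta-z_{1-\alpha})_+=\alpha(\kappa_\alpha-z_{1-\alpha}).\tag{2}$$

### B.1 Proof of Proposition 1

Let $Z=U-\theta$ and $Z_q=qZ+\sqrt{1-q^2}\,\xi$. For a fixed $\mu$, put $R=(g(Z)-\mathrm E[g(Z_t)\mid Z])/(1-t)$. We claim that for both signs and all real $y$,
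$$\mathrm E\big(\pm\sqrt{1-t^2}\,R-y\big)_+\le\mathrm E(\zeta-y)_+.\tag{3}$$
By (1), it suffices to prove this with $f$ in place of $g$. Let $\psi(q)=\mathrm E[f(Z_q)\mid Z]$. For $q\in[t,1)$,
$$\psi'(q)=\mathrm E\Big[\Big\langle\pi(Z_q),\frac{Z-qZ_q}{1-q^2}\Big\rangle\,\Big|\,Z\Big].$$
This derivative is continuous, and its absolute value is at most $\|Z\|_\infty+\mathrm E\|\xi\|_\infty/\sqrt{1-q^2}$.

Let $B$ be a Brownian motion with covariance $\Sigma$ and $B_1=Z$. Given $Z$, the vector $B_{q^2}/q$ has the law of $Z_q$. For $q^2\le s<s'\le1$, the conditional mean of $B_{s'}-B_s$ given $(B_{q^2},Z)$ is $(s'-s)(Z-B_{q^2})/(1-q^2)$. Hence
$$\mathrm E\big[\langle\pi(B_{q^2}/q),B_{s'}-B_s\rangle\mid Z\big]=(s'-s)\,\psi'(q).\tag{4}$$

Divide $[t,1]$ and $[t^2,1]$ into $r$ equal intervals, with endpoints $q_0,\dots,q_r$ and $s_0,\dots,s_r$. Convexity of the square gives $q_j^2\le s_j$. Therefore
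$$M_r=\frac1{\sqrt{1-t^2}}\sum_{j=0}^{r-1}\langle\pi(B_{q_j^2}/q_j),B_{s_{j+1}}-B_{s_j}\rangle$$
is a sum of conditionally Normal martingale differences, each with conditional variance at most $1/r$. Replacing them by independent $\mathcal N(0,1/r)$ variables, from last to first, can only increase the expectation of a convex function. Thus $\mathrm E(\pm M_r-y)_+\le\mathrm E(\zeta-y)_+$.

By (4) and dominated convergence,
$$\mathrm E[M_r\mid Z]=\frac{\sqrt{1-t^2}}{r}\sum_{j=0}^{r-1}\psi'(q_j)\longrightarrow\sqrt{1-t^2}\;\frac{\psi(1)-\psi(t)}{1-t}.$$
Jensen's inequality and Fatou's lemma now give (3). By (2) and Markov's inequality, $\mathrm P(\pm\sqrt{1-t^2}\,R\ge\kappa_\alpha)\le\alpha$.

Note that $U^t=t\theta+Z_t$. For $\mu=t\theta$, we have $R=\max_a(\check\theta(a)-\theta(a))$, which proves the first inequality. For $\mu=\theta$, evaluating $g(Z_t)$ at the maximizer $a_t$ of $U^t$ gives $g(Z_t)\ge\max_aU^t(a)+(1-t)\theta(a_t)$. Hence $\check\theta(\hat a)\ge\bar\theta+R$, which proves the second. ∎

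### B.2 Proof of Lemma 1

*Step 1: a trapezoid bound.* Take $\lambda=8\eta\sqrt{n_0}/(3b)$ in (1), and let $h(t)=f(z+t\delta)$ for vectors $z,\delta$. Under the distribution $\pi(z+t\delta)$, the derivative $h''$ is $\lambda$ times the variance of $\delta$, and $h'''$ is $\lambda^2$ times its third central moment. Thus $|h'''|\le2\lambda\|\delta\|_\infty h''$. Integration by parts gives
$$h(1)-h(0)-\frac{h'(0)+h'(1)}2=-\int_0^1\frac{t(1-t)}2\,h'''(t)\,dt .$$
Whenever $\|\delta\|_\infty\le3b/(2\sqrt{n_0})$, it follows that
$$s\,(h(1)-h(0))\le s\,\frac{h'(0)+h'(1)}2+\eta\,(h'(1)-h'(0)).\tag{5}$$

*Step 2: adding one observation.* For $n_0\le j\le n$, let $A_j$ and $Q_j$ be the averages of $f(Z_J)$ and $\langle\pi(Z_J),Z_J\rangle$ over all $J$ of size $j$. For $j<n$, let $H_j$ be the average of $\langle\pi(Z_J),\xi_i\rangle$ over all pairs with $|J|=j$ and $i\notin J$. Put
$$w_j=\frac1{2\sqrt{j+1}},\qquad\epsilon_j=1-\sqrt{\frac j{j+1}}=\frac1{\sqrt{j+1}\,(\sqrt j+\sqrt{j+1})}.$$
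For each such pair, take $z=Z_J$ and
$$\delta=Z_{J\cup\{i\}}-Z_J=2w_j\xi_i-\epsilon_jZ_J .$$
Since $\|Z_J\|_\infty\le b\sqrt j$ and $\epsilon_j\sqrt j\le w_j$, we have $\|\delta\|_\infty\le3bw_j\le3b/(2\sqrt{n_0})$.

The average of $h'(0)$ over pairs is $2w_jH_j-\epsilon_jQ_j$. For a fixed set $I$ of size $j+1$, the average of $Z_{I\setminus\{i\}}$ over $i\in I$ is $(1-\epsilon_j)Z_I$. The average of $h'(1)$ is therefore $\epsilon_jQ_{j+1}$. Averaging (5) gives
$$s(A_{j+1}-A_j)\le(s-2\eta)\,w_jH_j+\frac s2\,\epsilon_j(Q_{j+1}-Q_j)+\eta\,\epsilon_j(Q_j+Q_{j+1}).\tag{6}$$

*Step 3: summing over $j=n_0,\dots,n-1$.* The mean over a set of size $j$ is the average of the means over its subsets of size $n_0$. By convexity of the norm, $|Q_j|\le\sqrt j\,D$. Also $w_j\le\sqrt{j+1}-\sqrt j$, so $\omega=\sum_jw_j/\Delta$ lies in $[0,1]$. Hence
$$\sum_j\epsilon_j(Q_j+Q_{j+1})\le2D\sum_jw_j\le2D\Delta .$$
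The $\epsilon_j$ are decreasing and $\epsilon_{n_0}\le1/(2n_0)$. Summation by parts, together with $\Delta\ge k/(2\sqrt n)$ and $n\le2n_0$, gives
$$\frac12\Big|\sum_j\epsilon_j(Q_{j+1}-Q_j)\Big|\le\epsilon_{n_0}\sqrt n\,D\le\frac{2D\Delta}k\le2\eta D\Delta .$$
By (1), $s\Delta R\le s(A_n-A_{n_0})+\lambda^{-1}\log m$. Since $\sqrt{n_0}\,\Delta\ge k/(1+\sqrt2)$ and $3(1+\sqrt2)/8<1$, summing (6) yields
$$sR\le(s-2\eta)\,\omega\,\frac{\sum_jw_jH_j}{\sum_jw_j}+\frac{b\log m}{\eta k}+4\eta D .$$

*Step 4: the martingale.* Let $\mathsf i$ be uniform on $\{n_0+1,\dots,n\}$, and let $\mathsf j$ take the value $j\in\{n_0,\dots,n-1\}$ with probability proportional to $w_j$. Because $w_j$ is decreasing, $\mathsf j$ is stochastically smaller than $\mathsf i-1$. We can therefore couple them so that $\mathsf j<\mathsf i$. Define
$$v_i=\sum_j\mathrm P(\mathsf j=j\mid\mathsf i=i)\,\pi(Z_{[j]}).$$
This is a probability vector that depends only on $\xi_1,\dots,\xi_{i-1}$. By exchangeability, $\mathrm E[\langle\pi(Z_{[j]}),\xi_i\rangle\mid\mathcal S]=H_j$ whenever $i>j$. Thus $G=\sum_j\mathrm P(\mathsf j=j)H_j$, which is the ratio in the last display of Step 3. ∎

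### B.3 Proof of Proposition 2

Fix $x>0$. For a bounded random variable $X$, let
$$\mathcal E(X)=\inf_{t>0}\,t^{-1}\big(x+\log\mathrm Ee^{tX}\big),$$
the entropic value-at-risk (Ahmadi-Javid, 2012). This functional is monotone, positively homogeneous and equivariant under adding constants. It is subadditive by Hölder's inequality, and it does not increase under conditional expectation. Chernoff's bound gives $\mathrm P(X>\mathcal E(X))\le e^{-x}$.

Let $X$ be an average of $r$ martingale differences, each bounded by $b$ and with conditional variance at most $\sigma^2$. Bernstein's bound states that
$$\log\mathrm Ee^{\pm tX}\le\frac{t^2\sigma^2}{2(r-tb/3)}\qquad(0<t<3r/b),\tag{7}$$
and optimizing over $t$ gives $\mathcal E(\pm X)\le\sigma\sqrt{2x/r}+bx/(3r)$ (Boucheron, Lugosi and Massart, 2013, Sections 2.4 and 2.8).

The differences $\langle v_i,\xi_i\rangle$ in Lemma 1 satisfy these conditions because each $v_i$ is a predictable probability vector. Hence
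$$\mathcal E(\pm G)\le\sigma\sqrt{2x/k}+bx/(3k).$$
By Jensen's inequality, $\mathrm Ee^{tD}\le\sum_{a,\pm}\mathrm Ee^{\pm t(\hat u_{[n_0]}(a)-u(a))}$. With $x=\log(1/\alpha)$, (7) then gives $\mathcal E(D)\le d_\alpha$. Lemma 1 and $|1-2\eta|\le1$ imply
$$\mathcal E(R)\le\gamma_\alpha,\qquad\mathcal E(-R)\le(1+2\eta)\gamma_\alpha .$$

For $\mu=\sqrt{n_0}\,u$, we have $g(Z_J)=\sqrt{n_0}\max_a\hat u_J(a)$ and $g(Z_{[n]})=\max_a(\sqrt n\,\hat u(a)-\Delta u(a))$. Thus $R=\max_a(\check u(a)-u(a))$, which proves (i).

For $\mu=\sqrt n\,u$, we have $g(Z_{[n]})=\sqrt n\,\hat u(\hat a)$ and $g(Z_J)\ge\sqrt{n_0}\,\hat u_J(\hat a_J)+\Delta u(\hat a_J)$. Thus $\check u(\hat a)\ge\bar u+R$, which proves (ii) on replacing $\alpha$ by $\beta$. ∎

### B.4 Proof of Proposition 3

We apply Lemma 1 to the scores $F_i(a)/\nu(a)$. They have mean $V(a)\in[-1,1]$ and satisfy Assumption 1 with $\sigma=1$ and $b=2\Lambda$. Let $\ell_n=\log(mn)$ and $\eta=(\Lambda^2\ell_n/n)^{1/4}$. Since $\mathrm ED=O(\sqrt{\ell_n/n})$,
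$$s\sqrt k\,R\le(s-2\eta)\,\omega\sqrt k\,G+o_P(1).$$

*Tail bound.* Let $\Psi$ be convex with bounded third derivative. A Taylor expansion using $\Psi''\ge0$ shows that, conditionally on the past and for every real $y$,
$$\mathrm E\,\Psi\big(y\pm\langle v_i,\xi_i\rangle/\sqrt k\big)\le\mathrm E\,\Psi\big(y+\zeta/\sqrt k\big)+O(\Lambda k^{-3/2}).$$
Convolution with a Normal density preserves both properties of $\Psi$, so we can replace the $k$ increments from last to first. With Jensen's inequality this gives $\mathrm E\Psi(\pm\sqrt k\,G)\le\mathrm E\Psi(\zeta)+o(1)$.

The function $(y-z_{1-\alpha})_+$ is a uniform limit of such $\Psi$. By (2) and Markov's inequality, for any deterministic vectors $\mu$ and numbers $\delta_n\to0$,
$$\limsup\mathrm P\big(s\sqrt k\,R\ge\kappa_\alpha-\delta_n\big)\le\alpha.\tag{8}$$

*Estimated scales.* Let $T_J=\sqrt{|J|}\,V+Z_J$ be the statistic with known scales, and let $\epsilon=C\Lambda\sqrt{\ell_n/n}$. Call $J$ good if $\|Z_J\|_\infty\le C\sqrt{\ell_n}$ and $|\hat T_J(a)-T_J(a)|\le\epsilon|T_J(a)|$ for all $a$.

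Apply Bernstein's inequality to the scores and to their squares, which lie in $[0,\Lambda^2]$ and have variance at most $\Lambda^2$. For a large constant $C$, each $J$ with $|J|\ge n/2$ is good with probability at least $1-n^{-2}$. With probability tending to one, $[n]$ is therefore good and at most a fraction $1/n$ of the subsamples are not. We work on this event.

All statistics are bounded by $\Lambda\sqrt n$, so the bad subsamples contribute $o(1)$ to every average. We also use that all maxima are nonnegative, that $\epsilon\sqrt{\ell_n}\to0$, and that $e_n=\Delta/\sqrt k$ has a positive limit.

*Part (i).* Suppose that a subgroup with $V(a)\le0$ is declared. Then $0<T(a)\le C\sqrt{\ell_n}$ and $\bar T\le\hat T(a)\le2C\sqrt{\ell_n}$. It follows that $T(a)\ge\hat T(a)-o(1)$ and $\operatorname{avg}_J\max T_J\le\bar T+o(1)$. For $\mu=\sqrt{n_0}\,V$,
$$\Delta R\ge T(a)-\Delta V(a)-\operatorname{avg}_J\max T_J\ge e_n\kappa_\alpha-o(1).$$
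The claim follows from (8) with $s=1$.

*Part (ii).* Take $\mu=\sqrt n\,V$. Evaluating $g(Z_J)$ at $\hat a_J$ gives
$$\Delta R\le\max T-\operatorname{avg}_JT_J(\hat a_J)-\Delta\bar V .$$
On the good event,
$$\operatorname{avg}_JT_J(\hat a_J)\ge(1-\epsilon)\bar T-o(1),\qquad\bar T\le2\big(\sqrt{n_0}\,\bar V+C\sqrt{\ell_n}\big)+o(1).$$
If $\hat a$ is not declared, then $\max T\le(1+2\epsilon)(\bar T+e_n\kappa_\alpha)$. For $\bar V>0$, these bounds give
$$\Delta R\le3\epsilon\bar T+e_n\kappa_\alpha-\Delta\bar V+o(1)\le e_n\kappa_\alpha-(1-O(\epsilon))\Delta\bar V+o(1).$$
If also $\sqrt k\,\bar V\ge\kappa_\alpha+\kappa_\beta$, then $-\sqrt k\,R\ge\kappa_\beta-o(1)$. The claim follows from (8) with $s=-1$ at level $\beta$. ∎

### B.5 Proof of Proposition 4

Let $p=1/2$, $c\equiv1/2$ and $\mathrm P(Y=1\mid X,W)=\frac12+(W-\frac12)\tau(X)$. Then $\tilde Y_i=\pm1$, and the likelihood ratio relative to $\tau\equiv0$ is $\prod_i(1+\tau(X_i)\tilde Y_i)$.

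Let $X$ be uniform on $m$ cells, each of which is a subgroup. Under $\mathrm P_0$, $\tau\equiv0$. Under $\mathrm P_j$, $\tau=h\sqrt{m/n}$ on cell $j$ and is zero elsewhere, so $u(j)=\sigma h/\sqrt n$. With $x=\log(1/\alpha)$, choose
$$h=(1-\varepsilon/2)\sqrt{2x/\rho},\qquad m=\big\lceil\exp\big((1-\rho)h^2/2-\varepsilon x/4\big)\big\rceil .$$
Then $\log(m/\alpha)-h^2/2\ge\varepsilon x/2$. As $\alpha\to0$, it follows that
$$\sqrt{1-\rho}\,h-\sqrt{2\log m}\to\infty,\qquad z_{1-\alpha/m}-h\to\infty.\tag{9}$$
Below we let $n\to\infty$ first and then $\alpha\to0$.

Under $\mathrm P_j$, the coordinates of $\sqrt{|J|}\,\hat u_J/\sigma$ are asymptotically independent Normal with unit variance. Their mean is $h\sqrt{|J|/n}$ in cell $j$ and zero elsewhere. By (9), both $\hat a_J$ and $\hat a$ equal $j$ with probability tending to one. Since $0\le\bar u\le u(j)$ and $\mathrm E\bar u=u(j)\,\mathrm P_j(\hat a_J=j)$, with probability tending to one
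$$\bar u\ge(1-\varepsilon/2)\,u(j)\ge(1-\varepsilon)\,\sigma\sqrt{2x/k}.$$

Validity under $\mathrm P_0$ requires $\mathrm P_0(L>0)\le\alpha$. Hence some $j$ satisfies $\mathrm P_0(L>0,\hat a=j)\le\alpha/m$. The log-likelihood ratio of $\mathrm P_j$ to $\mathrm P_0$ converges to $\mathcal N(-h^2/2,h^2)$ under $\mathrm P_0$ and to $\mathcal N(h^2/2,h^2)$ under $\mathrm P_j$. By the Neyman–Pearson lemma,
$$\mathrm P_j(L>0,\hat a=j)\le\mathrm P(\zeta\le h-z_{1-\alpha/m})+o(1),$$
which vanishes by (9). Thus $L\le0$ with $\mathrm P_j$-probability tending to one, uniformly over valid $L$. ∎

### B.6 Proof of Proposition 5

Use the outcome model of B.5, write $r=r_n$, and divide the covariate space into three regions of probability $1/3$. In the first, $\tau=0.3r/n$. The second consists of $n^3$ equally likely points, and the third of $K=\lceil30r^2/n\rceil$ equally likely points. Effects are zero in these two regions.

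A subgroup of type I is the first region together with at most $r$ points of the second, and has lift $0.1r/n$. A subgroup of type II is any subset of the third region, and has lift zero. Since $K=o(r)$, we have $\log m=O(r\log n)$.

Consider a sample of size $n'\in\{n_0,n\}$. With probability tending to one, no point of the second region appears twice, and at least $r$ of its points appear with $\tilde Y=1$. The largest score sum of type I is then $r+0.1rn'/n+O_P(\sqrt n)$.

The largest sum of type II adds the positive parts of $K$ cell sums. Since $n/K\to\infty$, the central limit theorem and uniform integrability show that its mean is $(1+o(1))\sqrt{n'K/(6\pi)}$. By bounded differences, it deviates from its mean by $O_P(\sqrt n)$.

After division by $r$, the two maxima converge to $1.05$ and $\sqrt{5/(2\pi)}<0.9$ for $n'=n_0$. For $n'=n$, they converge to $1.1$ and $\sqrt{5/\pi}>1.25$. With probability tending to one, $\hat a_J$ is thus of type I and $\hat a$ is of type II. As in B.5, $\bar u/(0.1r/n)\to1$ in probability. ∎

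### B.7 Proof of Proposition 6

Let $\psi(y)=\mathrm E(y+\zeta)_+$ and $\phi_0=\phi(0)$. Then $\psi(\delta)+\psi(-\delta)=\phi_0(2+\delta^2+O(\delta^4))$, and $\psi(-y)\le\phi(y)$ for $y\ge0$. Our assumptions give $\delta^2\Gamma\to0$ and $K\delta^2/\sqrt K=N\to\infty$. With probability tending to one no harmed cell is selected, and
$$U(\hat a)=2K\phi_0+O(K\delta^2)+O_P(\sqrt K).\tag{10}$$

*Part (i).* The test rejects when $U(\hat a)-\mathrm E[\max_aU^t(a)\mid U]$ exceeds a constant times $\sqrt K$. This statistic is a sum of $4K$ independent terms with bounded variances. Its mean is
$$\sum_x\big(\psi(\theta_x)-\psi(\theta_x/\sqrt2)\big)=(1+o(1))\,\phi_0K\delta^2/2,$$
which dominates $\sqrt K$.

*Part (ii).* The constant-width critical value is a quantile of the sum of the positive parts of $4K$ standard Normals. It equals $4K\phi_0+O(\sqrt K)$ and exceeds (10).

For the studentized band, $\max_aU(a)/\sqrt{|a|}\le(\sum_x(U_x)_+^2)^{1/2}=(1+o_P(1))\sqrt K$. Evaluating the noise at the set where it is positive shows that the critical value is at least $(1+o(1))\,4K\phi_0/\sqrt{2K}>1.1\sqrt K$.

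By Zrnic and Fithian (2024b, Section 3), the zoom confidence set contains zero when $U(\hat a)\le r^*$. Here $r^*$ is the smallest $r$ such that, for fresh noise $\xi$,
$$\mathrm P\big(|\xi(a)|>\max\{r,\,U(a)_-/3\}\text{ for some }a\mid U\big)\le\alpha .$$
Let $E$ consist of the weak cells and $j=\lfloor K/\Gamma\rfloor$ harmed cells. Every $a\subseteq E$ satisfies
$$U(a)_-/3\le\sum_{x\in E}(U_x)_-/3=(2\phi_0+1+o_P(1))K/3,$$
which is below $0.7K$ with probability tending to one. On the other hand, $\max_{a\subseteq E}\xi(a)=(2K+j)\phi_0+O_P(\sqrt K)$, and $2\phi_0>0.79$. Hence $r^*\ge(2K+j)\phi_0-O(\sqrt K)$. Since $j$ dominates $K\delta^2$ and $\sqrt K$, this exceeds (10).

*Part (iii).* Condition on $\hat a$ and on the component of $U$ orthogonal to its indicator. Then $T=U(\hat a)/\sqrt{|\hat a|}$ is a Normal variable truncated from below at $T-\Xi$, where $\Xi=\sqrt{|\hat a|}\min_{x\in\hat a}U_x$. We have $T\to\infty$ and $\Xi\to0$ in probability, so the conditional $p$-value for a zero mean is $\exp(-(1+o_P(1))\,T\Xi)$.

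The $2K$ weak cells have density $\phi_0(1+o(1))$ near zero. By (10), $T\Xi=U(\hat a)\min_{x\in\hat a}U_x$ therefore converges to a standard exponential variable. The $p$-value is asymptotically uniform, and the power tends to $\alpha$.

The hybrid test additionally truncates from above at a studentized simultaneous critical value. By part (ii), this value exceeds $T$ by a positive multiple of $\sqrt K$, so the limit of the $p$-value is unchanged. Since the hybrid test compares it with a level of at most $\alpha$, its power is at most $\alpha+o(1)$. ∎
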